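\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\title[]{Uniqueness and nonuniqueness of quasistatic crack growth along a prescribed path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study the uniqueness of quasistatic crack growth along a prescribed path. If the path has no shielding, as for a plane crack opening in three-dimensional space, the evolution is unique, apart from its values at jump times, for all but countably many values of a superposed pressure. This holds for every nondecreasing cohesive law, Griffith's included, and for nonmonotone loads, and the time discretization converges with first order. With shielding, uniqueness can fail for a whole interval of pressures, even for a convex energy and a smooth load.
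\end{abstract}

\maketitle

\section{INTRODUCTION}

In this paper we ask whether the quasistatic growth of a crack is determined by the applied loads. We consider the model of Dal Maso and Zanini \cite{DMZ}, which contains both cohesive laws and Griffith's law. The crack path is prescribed, and the evolution is defined by global stability, irreversibility, and energy balance, as in \cite{FM} and \cite{MR}.

Existence is known for several notions of irreversibility (see \cite{DMZ}, \cite{CT}, \cite{CLO}), for debonding (see \cite{BBL}, \cite{MRT}, \cite{Riva}), and, when the law has an activation threshold, also for a free path (see \cite{CF}). These results rest on compactness, and do not say whether two time discretizations produce the same crack. The general uniqueness theory for rate-independent processes requires a smooth and uniformly convex energy (see \cite{MT}, \cite{BKS}). Here the energy is in general not convex, and it is not smooth even when it is convex. We know of no earlier uniqueness theorem or error estimate for this model.

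We show that the answer depends on \emph{shielding}, that is, on whether opening one part of the path can lower the traction on another part. There is no shielding for a plane crack of arbitrary shape opening in an isotropic elastic space, or for a nearly flat crack in antiplane shear (see Section~\ref{s:elast}). In this case we prove, without any convexity or continuity of the law, that the evolution is unique for all but countably many values of a superposed uniform pressure. It is the least increasing family of stable states, it depends continuously on the load, and the whole time discretization converges to it, with first order for almost every pressure (Theorem~\ref{t:main}). If the softening of the law is smaller than the stiffness of the body, there are no exceptional pressures (Theorem~\ref{t:convex}).

With shielding these uniqueness results are false. For the model example of \cite{DMZ}, the Dirichlet integral with the law $|[u]|$, we construct a plane body and a smooth load such that, for every pressure in an interval, the crack can either stop or grow (Theorem~\ref{t:counter}). The growing evolution is not a limit of the time discretization.

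The positive results rest on a comparison principle for \emph{all} evolutions, not only for limits of discrete ones. The main difficulty is that an evolution need not solve any incremental minimum problem. We overcome it by showing that its increments are nearly minimal, with errors that can be summed along a telescoping series. The comparison of minimizers of submodular functions goes back to \cite{To}, and is used for minimizing movements in \cite{Ch}. The passage from strict comparison to uniqueness outside a countable set is borrowed from the level set method (see \cite{ES}). Comparison arguments for other rate-independent problems appear in \cite{AS}, for a convex quadratic energy, and in \cite{FKP}, for droplets. Counterexamples to uniqueness are known for Coulomb friction \cite{Ba} and for state-dependent constraints \cite{BKS}; ours has neither feature.

Throughout the paper the body is linearly elastic and the path is prescribed. We make no claim about cracks with a free path.

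\section{SETTING}

The crack path is a bounded oriented Lipschitz hypersurface $M\subset\RR^n$, $n\ge2$, of finite measure. Integrals over $M$ are taken with respect to $\mathscr H^{n-1}$, inequalities between functions on $M$ hold almost everywhere, and $\|\cdot\|_p$ is the norm of $L^p(M)$. We write $L^1(M)^+$ for the nonnegative functions in $L^1(M)$.

The jump of the displacement across $M$ is described by a scalar function $w$, as in antiplane shear or in pure opening. If we minimize the elastic energy minus the work of the loads among all displacements with jump $w$, we obtain
\[
\frac12a(w,w)-\int_Mf(t)\,w+c(t).
\]
Here $\frac12a(w,w)$ is the elastic energy of the unloaded body with jump $w$. The function $f(t)$ is the traction on $M$ in the uncracked body, plus the pressure applied to the lips. The term $c(t)$ is the energy of the uncracked body, and will be dropped.

We therefore take as given a Hilbert space $V$, with scalar product $a$ and norm $\|\cdot\|_V$, compactly embedded in $L^2(M)$. We set
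\[
\mu_1:=\min\{a(w,w):w\in V,\ \|w\|_2=1\}>0.
\]
A \emph{load} is a function $f\colon[0,T]\to L^\infty(M)$ which is continuous, and is absolutely continuous with values in $L^2(M)$. By interior regularity, absolutely continuous forces and boundary displacements applied away from $M$ produce a load in this sense.

\begin{definition}\label{d:ns}
We say that there is \emph{no shielding} if for every $w\in V$ the positive and negative parts $w^\pm$ belong to $V$ and
\begin{equation}\label{ns}
a(w^+,w^-)\le0.
\end{equation}
\end{definition}

Since $-a(w,\zeta)$ is the work done on $\zeta$ by the traction produced by the opening $w$, condition \eqref{ns} says that an opening never lowers the traction outside its own support.

The energy spent to open the crack is given by a Borel function $\varphi\colon M\times\RR\to[0,+\infty]$. We call it an \emph{opening law} if for every $x\in M$
\begin{itemize}
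\item[$(\varphi_1)$] $\varphi(x,0)=0$, and $\varphi(x,y)=+\infty$ for $y<0$;
\item[$(\varphi_2)$] $\varphi(x,\cdot)$ is nondecreasing and lower semicontinuous on $[0,+\infty)$.
\end{itemize}
The value $+\infty$ expresses noninterpenetration. Griffith's law is the case $\varphi(x,y)=G_c(x)$ for $y>0$. We write $\varphi(w)$ for the function $x\mapsto\varphi(x,w(x))$.

The history of the crack is recorded by an internal variable $\gamma\in L^1(M)^+$, the energy per unit area dissipated so far. The set of admissible openings,
\[
AD(\gamma):=\{w\in V:\varphi(w)\le\gamma\},
\]
is closed and convex and contains $0$. For $f\in L^2(M)$ we set
\[
\mathscr E(f)(w,\gamma):=\frac12a(w,w)-\int_Mfw+\int_M\gamma,\qquad
E(f,\gamma):=\min_{w\in AD(\gamma)}\mathscr E(f)(w,\gamma),
\]
and we denote the unique minimizer by $w(f,\gamma)$. It is a projection onto $AD(\gamma)$, hence
\begin{equation}\label{lip}
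\|w(f,\gamma)\|_V\le\mu_1^{-1/2}\|f\|_2,\qquad
\|w(f,\gamma)-w(g,\gamma)\|_2\le\mu_1^{-1}\|f-g\|_2.
\end{equation}
Using $w(f,\gamma)$ as a competitor for $g$, we get
\begin{equation}\label{conc}
E(g,\gamma)\le E(f,\gamma)-\int_M(g-f)\,w(f,\gamma).
\end{equation}
In particular $E(\cdot,\gamma)$ is continuous.

Except in Sections \ref{s:counter} and \ref{s:elast}, \emph{we assume that there is no shielding and that $\varphi$ is an opening law}.

\begin{remark}
If $\varphi$ is even in $y$, as is natural in antiplane shear, and $f\ge0$, then $|w|$ has no more energy than $w$ by \eqref{ns}. The minimizer is therefore nonnegative, and $E(f,\gamma)$ is the same as for the corresponding opening law. Thus our results cover even laws under nonnegative loads.
\end{remark}

\section{Quasistatic evolutions and the uniqueness theorem}

The following is the definition of \cite{DMZ}, after elimination of the displacement. The word \emph{increasing} is always used in the weak sense.

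\begin{definition}\label{d:qe}
We say that $\gamma\in L^1(M)^+$ is \emph{stable} for $f\in L^2(M)$ if $E(f,\gamma)\le E(f,\delta)$ for every $\delta\in L^1(M)$ with $\delta\ge\gamma$. An \emph{evolution} for a load $f$ is a function $\gamma\colon[0,T]\to L^1(M)^+$ such that
\begin{itemize}
\item[(a)] $\gamma(t)$ is stable for $f(t)$ for every $t$;
\item[(b)] $t\mapsto\gamma(t)$ is increasing;
\item[(c)] the opening $w(t):=w(f(t),\gamma(t))$ is measurable in $t$, and for every $t$
\[
E(f(t),\gamma(t))=E(f(0),\gamma(0))-\int_0^t\!\!\int_M\dot f(s)\,w(s)\,ds.
\]
\end{itemize}
\end{definition}

Since $\gamma$ is increasing, it is continuous in $L^1(M)$ outside an at most countable set of jump times. At a jump time one can in general choose either one-sided limit as the value, so uniqueness can be expected only at continuity points.

Let $\pi$ be a subdivision $0=t_0<\dots<t_k=T$, and let
\[
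\omega(\pi):=\max_{0\le i<k}\ \max_{t_i\le t\le t_{i+1}}\|f(t)-f(t_i)\|_\infty.
\]
For a Lipschitz load, $\omega(\pi)$ is at most a constant times the time step. Given $\gamma_0\in L^1(M)^+$, stable or not, we put $\gamma^{-1}:=\gamma_0$, and for $i=0,\dots,k$ we let $\gamma^i$ be any solution of
\begin{equation}\label{inc}
\min\{E(f(t_i),\gamma):\gamma\ge\gamma^{i-1}\}.
\end{equation}
Equivalently, $\gamma^i=\gamma^{i-1}\vee\varphi(w^i)$, where $w^i=w(f(t_i),\gamma^i)$ solves
\begin{equation}\label{inc2}
\min_{w\in V}\Big\{\frac12a(w,w)-\int_Mf(t_i)\,w+\int_M\gamma^{i-1}\vee\varphi(w)\Big\}.
\end{equation}
Solutions exist by the compact embedding and the Fatou lemma, and $\gamma^i$ is stable for $f(t_i)$. We set $\gamma_\pi(t):=\gamma^i$ and $w_\pi(t):=w^i$, where $t_i$ is the last node with $t_i\le t$, and we call $\gamma_\pi$ a \emph{discrete solution}.

We now superpose a constant pressure $\lambda\in\RR$ on a given load $f$. Let $\Lambda$ be the interior of the set of those $\lambda$ for which $\gamma_0$ is stable for $f(0)+\lambda$. This set contains every $\lambda$ with $f(0)+\lambda\le0$, since then all minimizing openings vanish. By Lemma~\ref{l:strict} below, $\Lambda$ is a half-line or the whole line. We denote by $\gamma^\lambda_\pi$ any discrete solution for $f+\lambda$, and by $w^\lambda_\pi$ its opening. Our main result is the following.

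\begin{theorem}\label{t:main}
Let $f$ be a load and $\gamma_0\in L^1(M)^+$. For every $\lambda\in\Lambda$ there is an evolution $\gamma^\lambda$ for $f+\lambda$ starting from $\gamma_0$, with opening $w^\lambda$. There is an at most countable set $N\subset\Lambda$ such that, if $\lambda\in\Lambda\smallsetminus N$ and $t$ is a continuity point of $\gamma^\lambda$, then:
\begin{itemize}
\item[(a)] every evolution for $f+\lambda$ starting from $\gamma_0$ equals $\gamma^\lambda(t)$ at time $t$;
\item[(b)] $\gamma^\lambda(t)\le\Gamma(t)$ for every increasing function $\Gamma$ such that $\Gamma(0)\ge\gamma_0$ and $\Gamma(s)$ is stable for $f(s)+\lambda$ for every $s$;
\item[(c)] $\gamma^\lambda_\pi(t)\to\gamma^\lambda(t)$ in $L^1(M)$ and $w^\lambda_\pi(t)\to w^\lambda(t)$ in $V$ as the time step tends to $0$. The same convergences hold for any evolutions starting from $\gamma_0$ whose loads tend uniformly to $f+\lambda$.
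\end{itemize}
Moreover, let $e^\lambda_\pi(t):=\|\gamma^\lambda_\pi(t)-\gamma^\lambda(t)\|_1+\|w^\lambda_\pi(t)-w^\lambda(t)\|_1$. For every compact interval $J\subset\Lambda$ there is a constant $C$ such that, for $\omega(\pi)$ small,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\int_Je^\lambda_\pi(t)\,d\lambda\le C\,\omega(\pi),
\end{equation}
and for a.e.\ $\lambda\in\Lambda$ we have $\int_0^Te^\lambda_\pi(t)\,dt=O(\omega(\pi))$.
\end{theorem}

The set $N$ cannot be omitted, see Example~\ref{ex:sharp}.

\section{Some comparison tools}

We begin with the lattice property of the energy.

\begin{lemma}\label{l:sub}
Let $f\le g$ in $L^2(M)$ and $\gamma,\delta\in L^1(M)^+$. Put $w:=w(f,\gamma)$ and $z:=w(g,\delta)$. Then
\begin{equation}\label{sub}
E(f,\gamma\wedge\delta)+E(g,\gamma\vee\delta)\le E(f,\gamma)+E(g,\delta)-\int_M(g-f)(w-z)^+.
\end{equation}
If $\gamma\le\delta$, then $w\le z$.
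\end{lemma}

\begin{proof}
By $(\varphi_1)$ and $(\varphi_2)$ we have $w\wedge z\in AD(\gamma\wedge\delta)$ and $w\vee z\in AD(\gamma\vee\delta)$. Writing $w\wedge z=w-(w-z)^+$ and $w\vee z=z+(w-z)^+$, we find
\begin{multline*}
\mathscr E(f)(w\wedge z,\gamma\wedge\delta)+\mathscr E(g)(w\vee z,\gamma\vee\delta)\\
=E(f,\gamma)+E(g,\delta)+a\big((w-z)^+,(w-z)^-\big)-\int_M(g-f)(w-z)^+.
\end{multline*}
Thus \eqref{sub} follows from \eqref{ns}. If $\gamma\le\delta$, the same identity shows that $w\wedge z$ is a minimizer for $(f,\gamma)$, hence $w\wedge z=w$.
\end{proof}

\begin{lemma}\label{l:strict}
Let $\Gamma$ be stable for $g$ and let $f\le g$. Then $\Gamma$ is stable for $f$. If $f+\eps\le g$ for some $\eps>0$, then $E(f,\delta)>E(f,\Gamma)$ whenever $\delta\ge\Gamma$ and $\delta\ne\Gamma$.
\end{lemma}

\begin{proof}
Let $\delta\ge\Gamma$. We apply \eqref{sub} to $(f,\delta)$ and $(g,\Gamma)$, and use $E(g,\delta)\ge E(g,\Gamma)$. This gives
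\[
E(f,\delta)-E(f,\Gamma)\ge\int_M(g-f)\big(w(f,\delta)-w(g,\Gamma)\big)^+\ge0.
\]
Suppose that $f+\eps\le g$ and $E(f,\delta)=E(f,\Gamma)$. Then $0\le w(f,\delta)\le w(g,\Gamma)$, so that $w(f,\delta)\in AD(\Gamma)$. Hence $E(f,\delta)\ge E(f,\Gamma)+\int_M(\delta-\Gamma)$, and $\delta=\Gamma$.
\end{proof}

Let $\gamma\le\gamma'$ and $\Gamma$ belong to $L^1(M)^+$, and let $f\le g$. The function $\tilde\gamma:=\gamma'\wedge(\gamma\vee\Gamma)$ lies between $\gamma$ and $\gamma'$. Applying \eqref{sub} to $(f,\gamma')$ and $(g,\gamma\vee\Gamma)$ we obtain
\begin{equation}\label{key}
E(g,\gamma'\vee\Gamma)-E(g,\gamma\vee\Gamma)\le E(f,\gamma')-E(f,\tilde\gamma).
\end{equation}
We say that $\gamma'\ge\gamma$ is a \emph{descent step} from $\gamma$ for $f$ if $E(f,\gamma')\le E(f,\delta)$ for every $\delta$ between $\gamma$ and $\gamma'$. Solutions of \eqref{inc} are descent steps.

\begin{lemma}\label{l:dtrap}
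Let $\gamma'$ be a descent step from $\gamma$ for $f$. If $\Gamma\ge\gamma$ is stable for $f+\eps$, with $\eps>0$, then $\gamma'\le\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{key} with $g=f$ we have $E(f,\gamma'\vee\Gamma)\le E(f,\Gamma)$, and we apply Lemma~\ref{l:strict}.
\end{proof}

The next lemma will show that the increments of an evolution are nearly descent steps. It refines the usual approximation of the work by Riemann sums (see \cite{DFT}), since it allows arbitrary intermediate states.

\begin{lemma}\label{l:riem}
Let $f$ be a load, let $\gamma\colon[0,T]\to L^1(M)^+$ be increasing, with $\gamma(r)$ stable for $f(r)$ for every $r$, and let $w(r):=w(f(r),\gamma(r))$. Then $w$ is measurable. Consider subdivisions $s=r_0<\dots<r_k=t$ of $[s,t]\subset[0,T]$, and arbitrary $\tilde\gamma_i$ with $\gamma(r_{i-1})\le\tilde\gamma_i\le\gamma(r_i)$. Then
\begin{equation}\label{riem}
E(f(r_i),\tilde\gamma_i)\ge E(f(r_{i-1}),\gamma(r_{i-1}))-\int_{r_{i-1}}^{r_i}\!\int_M\dot f\,w\,dr-\rho_i,
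\end{equation}
where $\rho_i\ge0$ and $\sum_i\rho_i\to0$ as the time step tends to $0$.
\end{lemma}

\begin{proof}
By stability and \eqref{conc},
\[
E(f(r_{i-1}),\gamma(r_{i-1}))\le E(f(r_{i-1}),\tilde\gamma_i)
\le E(f(r_i),\tilde\gamma_i)+\int_M(f(r_i)-f(r_{i-1}))\,\tilde w_i,
\]
where $\tilde w_i:=w(f(r_i),\tilde\gamma_i)$. Hence \eqref{riem} holds with
\[
\rho_i:=\int_{r_{i-1}}^{r_i}\|\dot f(r)\|_2\,\|\tilde w_i-w(r)\|_2\,dr.
\]
For a rational $q\in[0,T]$ put $z_q(r):=w(f(q),\gamma(r))$. By Lemma~\ref{l:sub} the function $z_q$ is increasing, so it is continuous in $L^2(M)$ outside a countable set. Let $r$ be a continuity point of all the $z_q$; by \eqref{lip} it is a continuity point of $w$, which proves measurability. If $r\in[r_{i-1},r_i]$, then both $w(f(q),\tilde\gamma_i)$ and $z_q(r)$ lie between $z_q(r_{i-1})$ and $z_q(r_i)$. Therefore
\[
\|\tilde w_i-w(r)\|_2\le\|z_q(r_i)-z_q(r_{i-1})\|_2+\mu_1^{-1}\big(\|f(r_i)-f(q)\|_2+\|f(r)-f(q)\|_2\big).
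\]
Letting first the time step tend to $0$ and then $q\to r$, we see that the left-hand side tends to $0$. The conclusion follows by dominated convergence.
\end{proof}

We can now prove that an evolution cannot cross a state which is stable for a higher load.

\begin{proposition}\label{p:trap}
Let $\gamma$ be an evolution for $f$ and let $s<t$. Let $\Gamma\ge\gamma(s)$ be stable for $g+\eps$, where $\eps>0$ and $f(r)\le g$ for every $r\in[s,t]$. Then $\gamma(t)\le\Gamma$.
\end{proposition}

\begin{proof}
Take a subdivision of $[s,t]$ and put $\tilde\gamma_i:=\gamma(r_i)\wedge(\gamma(r_{i-1})\vee\Gamma)$. By \eqref{key}, the energy balance, and \eqref{riem},
\[
E(g,\gamma(r_i)\vee\Gamma)-E(g,\gamma(r_{i-1})\vee\Gamma)\le E(f(r_i),\gamma(r_i))-E(f(r_i),\tilde\gamma_i)\le\rho_i.
\]
The load $g$ does not depend on $i$, so the left-hand sides telescope. Refining the subdivision we get $E(g,\gamma(t)\vee\Gamma)\le E(g,\Gamma)$, and Lemma~\ref{l:strict} gives $\gamma(t)\vee\Gamma=\Gamma$.
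\end{proof}

\begin{theorem}\label{t:comp}
Let $\gamma$ be an evolution for $f$ and let $\eps>0$. Let $\Gamma\colon[0,T]\to L^1(M)^+$ be increasing, with $\Gamma(0)\ge\gamma(0)$ and $\Gamma(t)$ stable for $f(t)+\eps$ for every $t$. Then $\gamma(t)\le\Gamma(t)$ for every $t$.
\end{theorem}

\begin{proof}
Choose $\pi$ with $\omega(\pi)\le\eps/2$. If $\gamma(t_i)\le\Gamma(t_i)$, Proposition~\ref{p:trap} with $g=f(t_i)+\eps/2$ gives $\gamma(t)\le\Gamma(t_i)\le\Gamma(t)$ for $t\in[t_i,t_{i+1}]$. We conclude by induction on $i$.
\end{proof}

Finally, we need to pass to the limit in stable states.

\begin{lemma}\label{l:closed}
Let $f_k\to f$ in $L^2(M)$ and $\gamma_k\to\gamma$ in $L^1(M)$, with $\gamma_k$ stable for $f_k$. Then $\gamma$ is stable for $f$, $E(f_k,\gamma_k)\to E(f,\gamma)$, and $w(f_k,\gamma_k)\to w(f,\gamma)$ in $V$.
\end{lemma}

\begin{proof}
For $\delta\ge\gamma$ we have
\[
E(f_k,\gamma_k)\le E(f_k,\gamma_k\vee\delta)\le E(f_k,\delta)+\|(\gamma_k-\delta)^+\|_1\to E(f,\delta).
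\]
Along a subsequence, $w(f_k,\gamma_k)$ converges weakly in $V$ and a.e.\ to some $w$, and $\gamma_k\to\gamma$ a.e. Then $w\in AD(\gamma)$ by lower semicontinuity, and
\[
E(f,\gamma)\le\mathscr E(f)(w,\gamma)\le\liminf_kE(f_k,\gamma_k)\le\limsup_kE(f_k,\gamma_k)\le E(f,\delta).
\]
This proves stability. With $\delta=\gamma$ it gives $w=w(f,\gamma)$ and the convergence of the energies, hence of the norms in $V$.
\end{proof}

\section{The discrete-time problems and the proof of uniqueness}

Every evolution is enclosed between two discrete solutions.

\begin{lemma}\label{l:sand}
Let $\gamma$ be an evolution for $f$, with opening $w$, and let $\eps>\omega(\pi)$. Let $\gamma_\pi^{\pm\eps}$ be discrete solutions for $f\pm\eps$ starting from $\gamma(0)$. Then for every $t$
\[
\gamma^{-\eps}_\pi(t)\le\gamma(t)\le\gamma^{+\eps}_\pi(t),\qquad w^{-\eps}_\pi(t)\le w(t)\le w^{+\eps}_\pi(t).
\]
\end{lemma}

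\begin{proof}
By Lemma~\ref{l:dtrap} and induction on $i$ we have $\gamma_\pi^{-\eps}(t_i)\le\gamma(t_i)$, which gives the first inequality. By Lemma~\ref{l:strict} the state $\gamma_\pi^{+\eps}(t)$ is stable for $f(t)+\eps-\omega(\pi)$, so the second one follows from Theorem~\ref{t:comp}. The inequalities for the openings follow from Lemma~\ref{l:sub}.
\end{proof}

Existence is proved in \cite{DMZ} by a compactness argument. We give a short monotone proof, which applies to the present abstract setting.

\begin{proposition}\label{p:ex}
If $\gamma_0$ is stable for $f(0)$, there is an evolution for $f$ starting from $\gamma_0$.
\end{proposition}

\begin{proof}
Let $\pi_k$ be the dyadic subdivisions and let $\gamma_k$ be a discrete solution on $\pi_k$ for $f-1/k$, with opening $w_k$. Let $\tau_k(t)$ be the last node of $\pi_k$ not exceeding $t$. Lemma~\ref{l:dtrap} gives $\gamma_k(0)=\gamma_0$ and, by induction on the nodes of $\pi_k$, also $\gamma_k\le\gamma_{k+1}$. Comparing each minimizer with the previous state and using \eqref{conc}, we get
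\begin{equation}\label{upper}
E\big(f(\tau_k(t))-\tfrac1k,\gamma_k(t)\big)\le E\big(f(0)-\tfrac1k,\gamma_0\big)-\int_0^{\tau_k(t)}\!\!\int_M\dot f\,w_k\,ds.
\end{equation}
By \eqref{lip} this bounds $\|\gamma_k(t)\|_1$, so $\gamma_k(t)$ increases to some $\gamma(t)\in L^1(M)^+$, and $\gamma$ is increasing in $t$. By Lemma~\ref{l:closed} the state $\gamma(t)$ is stable for $f(t)$, and we can pass to the limit in \eqref{upper}. This gives one inequality in the energy balance. The other follows by summing \eqref{riem} with $\tilde\gamma_i=\gamma(r_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For each $\lambda\in\Lambda$ choose an evolution $\gamma^\lambda$ by Proposition~\ref{p:ex}. By Theorem~\ref{t:comp} and Lemma~\ref{l:sub}, $\gamma^\lambda(t)$ and $w^\lambda(t)$ are increasing in $\lambda$. Put
\[
\gamma^{\lambda\pm}(t):=\lim_{\eps\to0^+}\gamma^{\lambda\pm\eps}(t),\qquad
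m(\lambda):=\int_0^T\|\gamma^\lambda(t)\|_1\,dt+\|\gamma^\lambda(T)\|_1,
\]
and let $N$ be the set of discontinuities of the increasing function $m$.

Let $\lambda\notin N$. By monotone convergence, $\gamma^{\lambda-}(s)=\gamma^{\lambda}(s)=\gamma^{\lambda+}(s)$ for a.e.\ $s$ and for $s=T$; this is also true for $s=0$. Let $t\in(0,T)$ be a continuity point of $\gamma^\lambda$, and take two such times $s<t<s'$. Then
\[
\gamma^\lambda(s)\le\gamma^{\lambda-}(t)\le\gamma^{\lambda+}(t)\le\gamma^\lambda(s').
\]
Letting $s,s'\to t$, we conclude that at every continuity point
\begin{equation}\label{pinch}
\gamma^{\lambda-}(t)=\gamma^\lambda(t)=\gamma^{\lambda+}(t).
\end{equation}

By Theorem~\ref{t:comp} and Lemma~\ref{l:strict}, an evolution starting from $\gamma_0$ whose load differs from $f+\lambda$ by at most $\eps/2$ lies between $\gamma^{\lambda-\eps}$ and $\gamma^{\lambda+\eps}$. In the same way, a function $\Gamma$ as in (b) lies above $\gamma^{\lambda-\eps}$. By Lemma~\ref{l:sand}, applied to $\gamma^{\lambda\mp\eps}$, we also have
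\begin{equation}\label{sand}
\gamma^{\lambda-\eps}\le\gamma^\lambda_\pi\le\gamma^{\lambda+\eps},\qquad
w^{\lambda-\eps}\le w^\lambda_\pi\le w^{\lambda+\eps}
\end{equation}
whenever $\eps>\omega(\pi)$ and $\lambda+\eps\in\Lambda$. Together with \eqref{pinch}, these inequalities prove (a), (b), and the convergence of the internal variables in (c). The openings converge by Lemma~\ref{l:closed}.

Now let $m_t(\lambda):=\|\gamma^\lambda(t)\|_1+\|w^\lambda(t)\|_1$. This function is nonnegative and increasing in $\lambda$, and it is bounded on compact subsets of $\Lambda$, uniformly in $t$. Inequalities \eqref{sand} hold for every $\lambda\in\Lambda$ and give
\begin{equation}\label{err}
e^\lambda_\pi(t)\le m_t(\lambda+\eps)-m_t(\lambda-\eps).
\end{equation}
The left-hand side is measurable in $\lambda$, because $\gamma_\pi^\lambda(t)$ and $w_\pi^\lambda(t)$ are increasing in $\lambda$ by Lemmas \ref{l:dtrap} and~\ref{l:sub}. The integral over $J$ of the right-hand side is at most $2\eps\,m_t(\max J+\eps)$. Letting $\eps$ decrease to $\omega(\pi)$, we obtain \eqref{rate}. The last assertion follows from \eqref{err} at every point where the increasing function $\lambda\mapsto\int_0^Tm_t(\lambda)\,dt$ is differentiable.
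\end{proof}

Under increasing loads no pressure has to be excluded.

\begin{corollary}
Assume that $\operatorname{ess\,inf}_M(f(t)-f(s))>0$ whenever $s<t$. Then two evolutions for $f$ with the same initial state coincide at every $t<T$ at which one of them is continuous.
\end{corollary}

\begin{proof}
Proposition~\ref{p:trap} on $[0,s]$ gives $\gamma_1(s)\le\gamma_2(t)$ and $\gamma_2(s)\le\gamma_1(t)$ for $s<t$.
\end{proof}

\begin{remark}
Global minimization gives an upper bound for the crack produced by local minimization. Let $\Psi\colon L^1(M)^+\to[0,+\infty]$ be increasing, with $\Psi(0)=0$; it may be a viscous penalty or a bound on the size of the increment. Suppose that $\delta^{-1}=\gamma_0$ and that $\delta^i$ minimizes $E(f(t_i)+\lambda,\delta)+\Psi(\delta-\delta^{i-1})$ among all $\delta\ge\delta^{i-1}$. These are descent steps, so Lemma~\ref{l:dtrap} gives $\delta^i\le\gamma^{\lambda+}(t_i)$, for every $\Psi$ and every subdivision.
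\end{remark}

\section{The case of mild softening}

In this section we assume that there are constants $\sigma_0\ge0$ and $0\le L<\mu_1$ such that, for every $x$,
\begin{equation}\label{mild}
\varphi(x,\cdot)\text{ is $\sigma_0$-Lipschitz and }y\mapsto\varphi(x,y)+\tfrac L2y^2\text{ is convex on }[0,+\infty).
\end{equation}
Let $v\in V$ be the solution of
\begin{equation}\label{v}
a(v,\zeta)-L\int_Mv\zeta=\int_M\zeta\qquad\text{for every }\zeta\in V.
\end{equation}
Testing with $v^-$ and using \eqref{ns}, we find $a(v^-,v^-)\le L\|v^-\|_2^2$, hence $v\ge0$.

\begin{theorem}\label{t:convex}
Assume \eqref{mild}. Let $\gamma_1,\gamma_2$ be evolutions for the loads $f_1,f_2$ with the same initial state, and let $D:=\max_t\|f_1(t)-f_2(t)\|_\infty$. Then for every $t$
\[
|w_1(t)-w_2(t)|\le D\,v,\qquad|\gamma_1(t)-\gamma_2(t)|\le\sigma_0D\,v.
\]
In particular the evolution is unique for every load and every stable initial state. Its discrete approximations satisfy $|w_\pi(t)-w(t)|\le\omega(\pi)v$ and $|\gamma_\pi(t)-\gamma(t)|\le\sigma_0\omega(\pi)v$.
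\end{theorem}

\begin{proof}
We first consider discrete solutions, on the same subdivision and from the same $\gamma_0$, for two loads with $g_2\le g_1+\eps$, where $\eps\ge0$. We claim that
\begin{equation}\label{dlip}
w_2^i\le w_1^i+\eps v,\qquad\gamma^i_2\le\gamma^i_1+\sigma_0\eps v.
\end{equation}
Let $\psi(x,y):=\gamma_0(x)\vee\varphi(x,y)$, which is nondecreasing for $y\ge0$ and satisfies \eqref{mild}. Since $\gamma_j^i=\psi(\max_{l\le i}w_j^l)$, it suffices to prove the first inequality. We argue by induction on $i$.

Let $\kappa_j:=\max_{l<i}w^l_j$, with $\kappa_j:=0$ if $i=0$, so that $\kappa_2\le\kappa_1+\eps v$. In \eqref{inc2} the last integrand is $\psi(w\vee\kappa_j)$. Put $\zeta:=(w^i_2-w^i_1-\eps v)^+$. We test the two problems with the nonnegative functions $w_1^i+\theta\zeta$ and $w^i_2-\theta\zeta$, add, and let $\theta\to0^+$. We obtain
\[
a(w^i_2-w^i_1,\zeta)\le\eps\int_M\zeta+\int_{\{\zeta>0\}}(p_1-p_2)\,\zeta,
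\]
where $p_1$ is the right derivative of $y\mapsto\psi(y\vee\kappa_1)$ at $w_1^i$, and $p_2\ge0$ is the left derivative of $y\mapsto\psi(y\vee\kappa_2)$ at $w^i_2$.

On $\{\zeta>0\}$ we have $p_1-p_2\le L(w^i_2-w^i_1)$. Indeed, if $w^i_1<\kappa_1$, then $p_1=0$. Otherwise $w^i_2>\kappa_2$, so $p_1$ and $p_2$ are one-sided derivatives of $\psi$, and \eqref{mild} applies. Subtracting $\eps$ times \eqref{v} and using \eqref{ns}, we get
\[
a(\zeta,\zeta)\le a(w^i_2-w^i_1-\eps v,\zeta)\le L\|\zeta\|_2^2.
\]
Hence $\zeta=0$, which proves \eqref{dlip}.

Now fix $\eps>0$ and a subdivision on which both $f_1$ and $f_2$ have $\omega(\pi)<\eps$. By Lemma~\ref{l:sand}, $w_2$ lies below the discrete opening for $f_2+\eps$, and $w_1$ lies above the discrete opening for $f_1-\eps$. Thus \eqref{dlip} gives $w_2\le w_1+(D+2\eps)v$. We let $\eps\to0$ and exchange the indices. The same argument applies to the internal variables. Finally, for $\eps>\omega(\pi)$, Lemma~\ref{l:sand} and \eqref{dlip} give
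\[
w_\pi-\eps v\le w^{-\eps}_\pi\le w\le w_\pi^{+\eps}\le w_\pi+\eps v,
\]
and similarly for $\gamma$.
\end{proof}

\begin{example}\label{ex:sharp}
The condition $L<\mu_1$ is sharp. Let $e\ge0$ be a minimizer in the definition of $\mu_1$, and suppose that it is bounded, as it is for a plane crack in space. Let $\varphi(y)=y-\mu_1y^2/2$ for $0\le y\le1/\mu_1$, and let $\varphi$ be constant for larger $y$. Take $\gamma_0=0$ and $f(t)=\min\{2t/T,1\}$. For every admissible pair,
\[
\mathscr E(f(t))(w,\gamma)\ge\tfrac12a(w,w)-\tfrac{\mu_1}2\|w\|_2^2\ge0.
\]
The energy vanishes at $(0,0)$ and, when $f(t)=1$, at $(\theta e,\varphi(\theta e))$ for all small $\theta\ge0$. Hence $\varphi(\theta(t)e)$ is an evolution for every small increasing function $\theta$ which vanishes on $[0,T/2]$. In particular $0\in N$ in Theorem~\ref{t:main}.
\end{example}

\section{Nonuniqueness in the presence of shielding}\label{s:counter}

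We now drop condition \eqref{ns} and consider antiplane shear in a plane domain $\Omega$, clamped on a part $\partial_0\Omega$ of its boundary. The space $V$ consists of the jumps $[u]$ of the functions $u\in H^1(\Omega\smallsetminus M)$ which vanish on $\partial_0\Omega$, and
\[
a(w,w):=\min\Big\{\int_{\Omega\smallsetminus M}|\nabla u|^2\,dx:[u]=w,\ u=0\text{ on }\partial_0\Omega\Big\}.
\]
The law is $\varphi(y)=|y|$, for which Definition~\ref{d:qe} still makes sense. The proof applies equally to the opening law equal to $y$ for $y\ge0$, which satisfies \eqref{mild} with $L=0$. In both cases $\mathscr E(f)$ is convex on the convex set of admissible pairs. Unlike in \cite{DMZ}, the path will reach the boundary of $\Omega$.

\begin{theorem}\label{t:counter}
There are a bounded Lipschitz domain $\Omega\subset\RR^2$, a path $M$ made of four segments, and a load $f\in C^\infty([0,3]\times\overline M)$, with $f(0)=0$, with the following property. For every $\lambda\in[0,1]$ there are two Lipschitz evolutions $\gamma$ and $\hat\gamma$ for $f+\lambda$, starting from $0$, such that
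\[
\hat\gamma=\gamma\ \text{ on }[0,2],\qquad\gamma(t)=\gamma(2)\ne\hat\gamma(t)\ \text{ for every }t>2.
\]
On every sufficiently fine subdivision the discrete solution is unique and agrees with $\gamma$ at the nodes.
\end{theorem}

The construction imitates a voltage doubler. Three of the segments play the role of capacitors and the fourth, where the lips can close and reopen freely, plays the role of a switch. One cycle of the load multiplies the difference between the two evolutions by $11/10$, and infinitely many cycles accumulate at time $2$ from the right.

Let $U_w$ be the minimizer in the definition of $a(w,w)$, let $\nu$ be the unit normal to $M$, and let $Sw:=\partial_\nu U_w$ on $M$, so that $a(w,\zeta)=-\int_M(Sw)\zeta$. We start with a sufficient condition for being an evolution.

\begin{lemma}\label{l:verify}
Let $w\colon[0,T]\to V$ and $\gamma\colon[0,T]\to L^1(M)^+$ be Lipschitz, and suppose that the traction $h:=f+Sw$ satisfies
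\begin{equation}\label{kkt}
0\le w\le\gamma,\qquad0\le h\le1,\qquad h(\gamma-w)=0,\qquad h\dot w=\dot\gamma\ge0,
\end{equation}
the first three conditions for every $t$ and the last for a.e.\ $t$. Then $\gamma$ is an evolution for $f$, and $\gamma(t)$ is the only minimizer of $E(f(t),\cdot)$ above $\gamma(t)$. If $(1-h(t))\gamma(t)=0$, it is the only minimizer on $L^1(M)^+$.
\end{lemma}

\begin{proof}
Let $\zeta\in AD(\delta)$. Since $h\zeta\le h\delta$ and $hw=h\gamma$,
\begin{align*}
\mathscr E(f)(\zeta,\delta)-\mathscr E(f)(w,\gamma)&=\tfrac12\|\zeta-w\|_V^2-\int_Mh(\zeta-w)+\int_M(\delta-\gamma)\\
&\ge\tfrac12\|\zeta-w\|_V^2+\int_M(1-h)(\delta-\gamma).
\end{align*}
The last integral is nonnegative if $\delta\ge\gamma$ or if $(1-h)\gamma=0$. If the left-hand side vanishes, then $\zeta=w$, and so $\int_M(\delta-\gamma)=0$. This gives $\delta=\gamma$ in both cases, because in the second one $\gamma=w\le\delta$. Finally,
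\[
\frac d{dt}\mathscr E(f)(w,\gamma)=\int_M(\dot\gamma-h\dot w)-\int_M\dot fw=-\int_M\dot fw.\qedhere
\]
\end{proof}

To define the body, take an equilateral triangle $PQR$ with unit sides. Attach to it four unit segments pointing outwards, which we call legs: one at $P$, one at $Q$, and two at $R$. The legs meet only at their common vertices and are oriented towards the triangle. We number and weight the seven edges as follows, where $\eta>0$:
\[
\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&7\\ \hline
\text{edge}&P\to R&\text{leg to }Q&\text{leg to }R&P\to Q&Q\to R&\text{leg to }P&\text{leg to }R\\
k_j&1&1&1&1&1/4&1/4&\eta
\end{array}
\]
Let $\Omega$ be the union of the seven open rectangles of widths $\rho k_j$ having these edges as axes, and of the three open discs of radius $K\rho$ centred at $P,Q,R$. The constant $K$ is fixed so large that the rectangles are disjoint outside the discs, and $\rho>0$ is small. Let $\partial_0\Omega$ consist of the four free ends of the legs. For $j=1,\dots,4$ let $M_j$ be the middle cross-section of the $j$-th rectangle, with $\nu$ in the direction of the edge, and let $M:=M_1\cup\dots\cup M_4$.

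Every component of $\Omega\smallsetminus M$ is clamped somewhere, so $V$ is a Hilbert space compactly embedded in $L^2(M)$. On all four segments $\nu$ points into the component $\Omega^+$ which contains $Q$ and $R$.

For $X=(y,z,d)\in\RR^3$, let $w_X\in V$ be equal to $y$ on $M_1\cup M_2$, to $z$ on $M_3$, and to $d$ on $M_4$. Put $\sigma(X):=Sw_X$, which is linear in $X$.

\begin{lemma}\label{l:net}
The function $\sigma(X)$ is smooth on $\overline M$. If first $\rho\to0$ and then $\eta\to0$, the function $20\,\sigma(X)$ tends uniformly to
\begin{equation}\label{net}
\begin{cases}
5(z+d-2y)&\text{on }M_1\cup M_2,\\
10y-7z-3d&\text{on }M_3,\\
10y-3z-7d&\text{on }M_4.
\end{cases}
\end{equation}
Moreover, the solution $v\in V$ of $Sv=-1$ is bounded, and $\inf_Mv>0$.
\end{lemma}

\begin{proof}
Let $U:=U_{w_X}$. A competitor which vanishes in the discs and depends only on the axial coordinate $s$ in each rectangle shows that $\int|\nabla U|^2\le C\rho$. Consider the $j$-th rectangle outside the discs, and subtract the constant jump on one side of $M_j$ if $j\le4$. The resulting function is harmonic and satisfies the Neumann condition on the long sides. Hence its mean over cross-sections is affine in $s$, with a slope $b_j$ which is bounded as $\rho\to0$. Expanding in a cosine series in the transversal variable, we see that $\partial_sU$ is smooth on $\overline M_j$ and equals $b_j+O(e^{-c/\rho})$ there.

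Conservation of flux gives Kirchhoff's law for the currents $k_jb_j$ at $P,Q,R$. The shape of each junction does not depend on $\rho$, so by the trace and Poincar\'e inequalities the means of $U$ over the cross-sections next to a vertex differ by $O(\sqrt\rho)$. In the limit $\rho\to0$ there are therefore potentials at $P,Q,R$, with potential $0$ at the free ends, such that $b_j$ is the potential at the end of the edge, minus the potential at its origin, minus the jump. With Kirchhoff's law this is a linear system which has a unique solution for every $\eta\ge0$, continuous in $\eta$.

For $\eta=0$ the potentials at $P,Q,R$ are $p$, $q$, $p+q$, where
\[
p=\tfrac25(z-d),\qquad q=\tfrac14(2y+z+d).
\]
Indeed, these values give $b_1=b_2=q-y$, $b_3=p+q-z$, $b_4=q-p-d$, and $b_5=b_6=p$. They satisfy $b_1+b_4=b_2+b_4=p/4$ and $b_1+b_3+p/4=0$, which are Kirchhoff's laws. This yields \eqref{net}.

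Finally $v=[U]$, where $U$ is now harmonic in $\Omega\smallsetminus M$, vanishes on $\partial_0\Omega$, has zero normal derivative on the rest of $\partial\Omega$, and satisfies $\partial_\nu U=-1$ on both sides of $M$. By the maximum principle $U\ge0$ in $\Omega^+$ and $U\le0$ in the other components. By reflection, $U+s$ is smooth up to $\overline M_j$ from either side. Since $U\ge0$ in $\Omega^+$ and $\partial_\nu U=-1$, the trace from $\Omega^+$ is strictly positive on $\overline M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
We first construct the cycle. The values of \eqref{net} at five points are as follows:
\[
\begin{array}{l|rrr}
&M_1\cup M_2&M_3&M_4\\ \hline
X_0=(100,120,0)&-400&160&640\\
X_1=(100,132,0)&-340&76&604\\
X_2=(100,132,80)&60&-164&44\\
X_3=(110,132,95)&35&-109&39\\
X_4=(110,132,0)&-440&176&704
\end{array}
\]
We fix $\eta$ and $\rho$ so small that $\sigma(X_i)$ has these signs on the closed segments. Note that $X_4=\frac{11}{10}X_0$.

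Choose a smooth curve $X(r)=(y(r),z(r),d(r))$, $r\in\RR$, with $X(r+1)=\frac{11}{10}X(r)$, which for $\frac{i-1}4\le r\le\frac i4$ runs monotonically along the segment from $X_{i-1}$ to $X_i$ and is constant near the endpoints. Then $d\ge0$, and $y$ and $z$ are positive and increasing. By the table and by linearity:
\begin{itemize}
\item[$\bullet$] $\sigma(X(r))>0$ on $\overline M_4$ for every $r$;
\item[$\bullet$] $z$ varies only in the first quarter of each period, and there $\sigma(X(r))>0$ on $\overline M_3$;
\item[$\bullet$] $y$ varies only in the third quarter, and there $\sigma(X(r))>0$ on $\overline M_1\cup\overline M_2$.
\end{itemize}
Put $M':=M_1\cup M_2\cup M_3$. On $M_3$ define $\beta(r):=B(11/10)^r\chi(r)$, where $0\le\chi\le1$ is smooth and $1$-periodic, vanishes in the first quarter, and equals $1$ outside a small neighbourhood of it. On $M_1\cup M_2$ define $\beta$ in the same way, using the third quarter. If the neighbourhoods are small and $B$ is large, then on $M'$
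\begin{equation}\label{beta}
\beta\ge0,\qquad\beta+\sigma(X)\ge0,\qquad\beta\,\partial_rw_X=0.
\end{equation}

For $t\in(2,3]$ we substitute $r=-r_0-1/(t-2)$. As functions of $t$, both $X$ and $\beta$ vanish to infinite order at $t=2$. We fix $r_0$ so large that $\beta+|\sigma(X)|\le1$ on $M'$, $\sigma(X)\le1$ on $M_4$, and $d\le\inf v$.

We now define the load and the evolutions. Put $\bar\gamma:=(1+\lambda)v$.

On $[0,1]$ the load $f(t)$ is constant in space. It increases smoothly from $0$ to $2$, and equals $2$ near $t=1$. We set $w=\gamma:=(f+\lambda-1)^+v$. The traction is $h=\min\{f+\lambda,1\}$, and \eqref{kkt} holds.

On $[1,2]$ we keep $f=2$ on $M'$. On $M_4$ we decrease $f$ smoothly from $2$ to $1$, keeping it constant near $t=1$ and $t=2$. We set $w=\gamma:=\bar\gamma$. The traction is $h=f-1$, and \eqref{kkt} holds.

On $[2,3]$ we define
\[
h:=\begin{cases}1-\beta-\sigma(X)&\text{on }M',\\0&\text{on }M_4,\end{cases}
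\qquad f:=1+h+\sigma(0,0,d).
\]
The load is smooth on $[0,3]\times\overline M$ and does not depend on $\lambda$. The first evolution is
\[
w:=\bar\gamma-w_{(0,0,d)},\qquad\gamma:=\bar\gamma.
\]
Its traction is $f+\lambda+Sw=h$, which lies in $[0,1]$ by \eqref{beta}. On $M'$ we have $w=\gamma$ and $\dot w=0$. On $M_4$ we have $h=0$ and $0\le w\le\gamma$. Thus \eqref{kkt} holds.

The second evolution agrees with the first on $[0,2]$, and on $[2,3]$ it is
\[
\hat w=\hat\gamma:=w+w_X=\bar\gamma+w_{(y,z,0)}.
\]
Its traction is $h+\sigma(X)$, that is, $1-\beta$ on $M'$ and $\sigma(X)$ on $M_4$. This lies in $[0,1]$, and by \eqref{beta} it equals $1$ wherever $\hat\gamma$ grows. Thus \eqref{kkt} holds again. By Lemma~\ref{l:verify} both $\gamma$ and $\hat\gamma$ are evolutions, and $\hat\gamma(t)>\gamma(t)$ on $M'$ for every $t>2$.

It remains to identify the discrete solutions. For $t\le1$ we have $(1-h)\gamma=0$, so $\gamma(t)$ is the only minimizer of $E(f(t)+\lambda,\cdot)$ on $L^1(M)^+$. Hence it is the only solution of \eqref{inc} at the nodes in $[0,1]$. A fine subdivision has such a node with $f=2$, where the state $\bar\gamma$ is reached. From then on $\bar\gamma$ is the only solution of \eqref{inc}, again by Lemma~\ref{l:verify}.
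\end{proof}

\section{Paths without shielding in linear elasticity}\label{s:elast}

We conclude by checking \eqref{ns} in two classical situations. In both, $M$ is a compact smooth hypersurface with Lipschitz boundary, contained in the interior of a homogeneous body, and $V=H^{1/2}_{00}(M)$. Lipschitz functions with compact support in $M\smallsetminus\partial M$ are dense in $V$.

In the \emph{scalar case}, which for $n=2$ is antiplane shear, $a$ is defined by the Dirichlet integral as in Section~\ref{s:counter}. In the \emph{opening case}, $n=3$, the body is isotropic, $M$ lies in a plane, and the jump of the displacement is $w\nu$. If the body and the loads are symmetric with respect to that plane, opening and sliding decouple. The minimizers then have a jump of this form for every vector law in which sliding does not lower the cost.

\begin{proposition}
There is no shielding in the following cases:
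\begin{itemize}
\item[(a)] the opening case in the whole space;
\item[(b)] the scalar case in the whole space, provided that for all $x\ne y$ in $M$
\[
k(x,y):=\nu(x)\cdot\nu(y)-n\,\frac{(\nu(x)\cdot(x-y))(\nu(y)\cdot(x-y))}{|x-y|^2}\ge0;
\]
\item[(c)] either case in a bounded Lipschitz body $\Omega$, clamped on a part of its boundary, provided that $M$ lies in a fixed compact set $H\subset\Omega$, that its diameter is small enough, and, in the scalar case, that $k\ge1/2$.
\end{itemize}
\end{proposition}

The inequality $k\ge1/2$ holds if $M$ lies in the graph of a function with a small Lipschitz constant, and also if $M$ is any piece of a sphere.

\begin{proof}
Let $w,\zeta\ge0$ be Lipschitz, with disjoint compact supports in $M\smallsetminus\partial M$. We first show that $a(w,\zeta)\le0$.

In case (a) the pressure needed to produce the opening $w$ is a positive multiple of $(-\Delta)^{1/2}w$, where $w$ is extended by zero to the plane (see \cite{SL}). In case (b) the displacement is the double layer potential
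\[
U_w(x)=c_n\int_M\frac{\nu(y)\cdot(x-y)}{|x-y|^n}\,w(y),\qquad c_n>0,
\]
which we can differentiate outside the support of $w$. In both cases
\begin{equation}\label{kernel}
a(w,\zeta)=-c\int_M\int_M\frac{k(x,y)}{|x-y|^n}\,w(y)\,\zeta(x)\le0,
\end{equation}
with $c>0$, and with $k=1$ in case (a).

In case (c), the difference between the displacements in $\Omega$ and in the whole space solves the homogeneous equilibrium equations in all of $\Omega$, across $M$. Its boundary data are bounded by $C\|w\|_1$, since $H$ has positive distance from $\partial\Omega$. By the energy estimate and interior regularity, its traction on $M$ is bounded by $C\|w\|_1$, with $C$ independent of $M\subset H$. Together with \eqref{kernel} this gives
\[
a(w,\zeta)\le\big(C-\tfrac c2(\operatorname{diam}M)^{-n}\big)\|w\|_1\|\zeta\|_1\le0
\]
when the diameter is small.

Now let $w$ be any Lipschitz function with compact support in $M\smallsetminus\partial M$. The functions $(w^\pm-\eps)^+$ have disjoint supports and converge to $w^\pm$ in $H^1_0(M)$, hence in $V$. Therefore $a(w^+,w^-)\le0$, which is equivalent to $\|\,|w|\,\|_V\le\|w\|_V$. By density and weak lower semicontinuity, $|w|\in V$ and this inequality holds for every $w\in V$.
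\end{proof}

In particular, Theorem~\ref{t:main} applies to the Francfort--Marigo evolution of a plane brittle crack opening in three-dimensional space, with an arbitrary measurable initial crack and an arbitrary integrable toughness.

\end{document}
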